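\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Determination of the whole non-linearity]{Determination of the Whole Non-linearity of a Hyperbolic Equation of Divergence Form from Boundary Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse boundary value problem for $\partial_t^2u-\nabla_x\cdot\vec C(x,\nabla_xu)=0$ in a bounded domain of dimension $n\ge2$, where $\vec C(x,q)=\gamma(x)q+O(|q|^2)$. Nakamura and Vashisth considered the identification of $\gamma$ and of the quadratic part of $\vec C$. We prove that the Dirichlet to Neumann map, known for longer than twice the filling time, determines the function $\vec C$ itself. It does so exactly on the set of strains which the boundary data produce early enough to be observed. Even for arbitrarily small data, this set contains a neighbourhood of $q=0$. We assume no analyticity, no non-degeneracy of the non-linearity, and nothing about the geodesics. We also prove that measurements on an arbitrary open part of the boundary determine the whole Taylor series of $\vec C$ at $q=0$. The bound on the measurement time cannot be lowered.
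\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded connected open subset of $\R^n$, $n\ge2$, whose boundary is smooth and has outer unit normal $\nu$. We write $Q_T=(0,T)\times\Omega$, $\partial Q_T=[0,T)\times\partial\Omega$ and $\nabla=\nabla_x$. Our subject is the initial boundary value problem (IBVP)
\begin{equation}\label{ibvp}
\begin{cases}
\partial_t^2u-\nabla\cdot\vec C(x,\nabla u)=0&\text{in }Q_T,\\
u=\partial_tu=0&\text{at }t=0,\\
u=f&\text{on }\partial Q_T.
\end{cases}
\end{equation}
The only assumptions on $\vec C$ are
\begin{equation}\label{law}
\vec C\in C^\infty(\overline\Omega\times\R^n;\R^n),\qquad \vec C(x,q)=\gamma(x)q+O(|q|^2),\qquad \gamma>0\ \text{ on }\overline\Omega.
\end{equation}
If $\vec C$ is given only for small $q$, we extend it smoothly in any way.

Let $\mathcal F$ be the space of $f\in C^\infty([0,T]\times\partial\Omega)$ which vanish near $t=0$, with the $C^\infty$ topology. We call $f\in\mathcal F$ \emph{admissible} if \eqref{ibvp} has a solution $u^f\in C^\infty(\overline{Q_T})$ for which the symmetric part $A^s$ of $A=D_q\vec C(x,\nabla u^f)$ is positive definite on $\overline{Q_T}$. The admissible data form an open set containing $0$, and $u^f$ is unique and depends smoothly on $f$ (see Appendix A). On this set the Dirichlet to Neumann (DN) map is
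\[
\Lambda^T_{\vec C}(f)=\nu\cdot\vec C(x,\nabla u^f)\big|_{\partial Q_T}.
\]
We ask how much of $\vec C$ is determined by $\Lambda^T_{\vec C}$. If \eqref{ibvp} is read as a scalar model of elasticity, this is the problem of finding the stress-strain law of an inhomogeneous body.

The linear and quadratic parts of $\vec C$ were identified for $n=1$ by Nakamura and Watanabe \cite{NW}. Our starting point is the paper of Nakamura and Vashisth \cite{NV}. Its main theorem asserts uniqueness of the same two parts for $n\ge3$, when the quadratic part has compact support in $\Omega$. It uses the whole boundary and also non-zero initial data. The later paper \cite{NVW} has constant speed and a time-dependent quadratic term $|\nabla_{t,x}u|^2\vec b(t,x)$, and uses initial and final data.

Kurylev, Lassas and Uhlmann \cite{KLU} showed how to exploit the interaction of waves, and many results followed. For semilinear equations we mention \cite{CLZ,FO,HUZ,LLPT}, and \cite{LW} for partial data. For quasilinear acoustic and elastic equations see \cite{HUW,JLNZ,UZhai,UZhang}. These works recover polynomial or analytic non-linearities, or Taylor coefficients. For boundary measurements they usually assume convexity, non-trapping or the absence of conjugate points. Non-analytic semilinear terms were recovered by Kian \cite{Kian} and by S\'a Barreto and Stefanov \cite{SS}; there the principal part does not depend on the solution. For the elliptic counterpart of our problem see \cite{KN,Shankar}. We know of no earlier result which determines a general smooth law $\vec C(x,q)$ in the interior beyond its Taylor series.

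\medskip
Two notions enter the statements. Let $\dist_\gamma$ be the distance in $\overline\Omega$ for the metric $\gamma^{-1}\D x^2$.

\begin{definition}\label{def}
(i) The \emph{filling time} of a non-empty open set $\Gamma\subset\partial\Omega$ is $T^*(\Gamma)=\max_{x\in\overline\Omega}\dist_\gamma(x,\Gamma)$.

(ii) For admissible $f$, consider the Lorentzian metric $g=-\D t^2+(A^s)^{-1}\D x\cdot\D x$. Let $\mathcal P^f$ be the set of points of $\overline{Q_T}$ from which $\partial Q_T$ can be reached along a future directed causal curve (possibly constant). For a set $\mathcal O$ of admissible data, the set of \emph{observable strains} is
\[
\mathcal R=\{(x,\nabla u^f(t,x)):\ f\in\mathcal O,\ (t,x)\in\mathcal P^f\}.
\]
\end{definition}

In the two theorems below, $\vec C^{(1)}$ and $\vec C^{(2)}$ satisfy \eqref{law}, and $T^*(\Gamma)$ is the larger of their filling times. The first theorem is our main result.

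\begin{theorem}\label{main}
Let $T>2T^*(\partial\Omega)$. Let $\mathcal O\subset\mathcal F$ be any open set which contains $0$ and consists of data admissible for both laws. Let $\mathcal R$ be the set of observable strains for $\vec C^{(1)}$. Then $\mathcal R$ is open in $\overline\Omega\times\R^n$, it contains $\overline\Omega\times\{|q|\le\delta_0\}$ for some $\delta_0>0$, and
\[
\Lambda^T_{\vec C^{(1)}}=\Lambda^T_{\vec C^{(2)}}\ \text{ on }\mathcal O
\qquad\Longleftrightarrow\qquad
\vec C^{(1)}=\vec C^{(2)}\ \text{ on }\mathcal R.
\]
\end{theorem}

\begin{theorem}\label{taylor}
Let $\Gamma\subset\partial\Omega$ be open and non-empty, $T>2T^*(\Gamma)$ and $k_0\ge1$. Suppose that for each $f\in\mathcal F$ supported in $(0,T]\times\Gamma$,
\[
\Lambda^T_{\vec C^{(1)}}(\epsilon f)-\Lambda^T_{\vec C^{(2)}}(\epsilon f)=O(\epsilon^{k_0+1})\quad\text{on }(0,T)\times\Gamma\quad\text{as }\epsilon\to0.
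\]
Then $D_q^k\vec C^{(1)}(x,0)=D_q^k\vec C^{(2)}(x,0)$ for all $x\in\overline\Omega$ and $k\le k_0$.
\end{theorem}

\begin{remark}\label{rem}
(i) The case $k_0=2$, $\Gamma=\partial\Omega$ of Theorem \ref{taylor} gives the uniqueness of the linear and quadratic parts considered in \cite{NV}. It needs neither initial data nor the support condition, and it includes $n=2$. We do not use the results of \cite{NV}.

(ii) In Theorem \ref{main} the data may be large and $D_q\vec C$ need not be symmetric.

(iii) If $T<2T^*(\Gamma)$, small data on $\Gamma$ do not determine even the quadratic part; see Subsection \ref{easy}.

(iv) By Theorem \ref{taylor}, data on $\Gamma$ determine every law which is analytic in $q$. For merely smooth laws and $\Gamma\ne\partial\Omega$ we obtain only the Taylor series, and we leave open whether more is determined.
\end{remark}

To go beyond the Taylor series we linearize at a non-zero solution, an idea going back to Isakov \cite{Isakov}. The linearized equation then has an unknown time-dependent metric, so the boundary control method does not apply. Moreover, the non-linearity may vanish on an irregular set. We deal with both difficulties by an estimate. The interaction of $n+1$ waves bounds the difference of the $q$-derivatives of order $n+1$ of the two laws by the differences of the lower ones, \emph{in the same Sobolev norm and on the same causal past} (Proposition \ref{key}). Since the laws do not depend on $t$, the lower derivatives are time integrals of the higher ones. On a thin layer all the differences must therefore vanish.

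Several ingredients are borrowed. That interactions produce a conformal map is the idea of \cite{KLU}. Complex phases were used to localize interactions in \cite{FO}, and expansions for products of such waves appear in \cite{LLPT}. Moving sources inward by unique continuation is a device of the boundary control method \cite{Belishev,KKL}.

\medskip
Section 2 sets up the $\epsilon$-expansion. Theorem \ref{taylor} is proved in Section 3, and is then used in Section 4 to prove Theorem \ref{main}. Appendices A--C contain what we need on the direct problem, on causal geometry, and on polynomials on the light cone.

\section{$\epsilon$-expansion at an arbitrary solution of the IBVP}

Fix an admissible $f$. Write $X=(t,x)$ for points and $\zeta=(\tau,\xi)$ for covectors, and put
\[
B_k=D_q^k\vec C(x,\nabla u^f),\qquad A=B_1,\qquad L=\partial_t^2-\nabla\cdot A\nabla,\qquad h(X;\zeta)=A\xi\cdot\xi-\tau^2.
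\]
Here $B_k$ is a symmetric $k$-linear map with values in $\R^n$. The symmetric bilinear form of $h$ is also denoted by $h$. The transpose $L^t$ is obtained by replacing $A$ with $A^t$.

Consider the data $f+\epsilon_1f_1+\dots+\epsilon_kf_k$ with $f_j\in\mathcal F$. For a non-empty $S\subset\{1,\dots,k\}$ let $u_S$ be the coefficient of $\prod_{j\in S}\epsilon_j$ in the Taylor expansion of the solution. It vanishes near $t=0$, and the chain rule gives
\begin{equation}\label{uS}
Lu_S=\nabla\cdot G_S,\qquad G_S=\sum B_l[\nabla u_{S_1},\dots,\nabla u_{S_l}].
\end{equation}
The sum runs over the partitions of $S$ into $l\ge2$ non-empty blocks. On $\partial Q_T$ we have $u_{\{j\}}=f_j$, and $u_S=0$ for $|S|\ge2$. Let $w$ solve $L^tw=0$, vanish near $t=T$ and have lateral values $f_0$. For $k\ge2$, integration by parts yields
\begin{equation}\label{identity}
\int_{\partial Q_T}f_0\,\partial_{\epsilon_1}\cdots\partial_{\epsilon_k}\Lambda^T_{\vec C}\Big(f+\sum_j\epsilon_jf_j\Big)\Big|_{\epsilon=0}
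=\int_{Q_T}G_{\{1,\dots,k\}}\cdot\nabla w\,\D X.
\end{equation}
Both sides are multilinear in $f_0,\dots,f_k$, so these may be complex valued.

We will insert geometric optics solutions. A \emph{phase} is a real function $\phi$ with $\D\phi\ne0$ and $h(\D\phi)=0$. Its \emph{rays} are the integral curves of the vector field $h(\D\phi,\D\,\cdot)$; they are null geodesics of $g$. If $\Theta=\vartheta(\phi)$ with $\vartheta'\neq0$ and $\operatorname{Im}\vartheta\ge0$, then
\begin{equation}\label{wkb}
L(e^{\I\lambda\Theta}a)=e^{\I\lambda\Theta}\big(\I\lambda\vartheta'(\phi)\mathcal Ta+La\big),\qquad
\mathcal Ta=-2h(\D\phi,\D a)+(L\phi)a.
\end{equation}
Solving $\mathcal Ta=0$ and the higher transport equations along the rays gives functions $e^{\I\lambda\Theta}(a+O(\lambda^{-1}))$ which solve the equation up to $O(\lambda^{-\infty})$ with all derivatives. They are supported in a prescribed tube of rays. If the rays cross the lateral boundary transversally, we can prescribe the boundary value $\chi e^{\I\lambda\Theta}$ for a cutoff $\chi$. The same applies to $L^t$.

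\section{Proof for Theorem \ref{taylor}}

In this section $f=0$, so $L=L^t=\partial_t^2-\nabla\cdot\gamma\nabla$. By polarization, the derivatives of order at most $k_0$ of the two DN maps at $0$ agree for inputs and outputs on $\Gamma$.

\subsection{Uniqueness for $\gamma$}
This step is known, and we only reduce it to a published statement. Use \eqref{wkb} with $\Theta=t-\dist_\gamma(x,\partial\Omega)$ and a cutoff $\chi$ of small support in $(0,T)\times\Gamma$. In an open set where $\chi=1$, the solution $v$ with data $\chi e^{\I\lambda t}$ satisfies
\[
e^{-\I\lambda t}\gamma\partial_\nu v=\I\lambda\gamma^{1/2}-\tfrac14\partial_\nu\gamma-\tfrac12\gamma\operatorname{div}\nu+O(\lambda^{-1}),
\]
where $\operatorname{div}\nu$ is the sum of the principal curvatures of $\partial\Omega$. Hence $\gamma_1=\gamma_2$ and $\partial_\nu\gamma_1=\partial_\nu\gamma_2$ on $\Gamma$.

The substitution $v\mapsto\gamma_i^{n/4}v$ gives the wave equation of the metric $\gamma_i^{-1}\D x^2$ with a real potential, and these two equations have the same DN map on $(0,T)\times\Gamma$. By \cite[Theorem 1.1]{KOP}, for $T>2T^*(\Gamma)$ this map determines the Riemannian manifold up to an isometry fixing $\Gamma$ pointwise. In our case the isometry is a conformal diffeomorphism of $\overline\Omega$, and so its differential on $\Gamma$ is the identity. It is holomorphic if $n=2$, and a M\"obius map if $n\ge3$ by Liouville's theorem. In both cases it must be the identity. Thus $\gamma_1=\gamma_2=:\gamma$.

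\subsection{Uniqueness for the higher Taylor coefficients}
We use Tataru's unique continuation theorem \cite{Tataru} in its global form (see \cite{KKL}):

\smallskip
\noindent(UC) \emph{Let $Lz=0$ in $(a,b)\times G$ with $G$ open, and let $z=0$ in $(a,b)\times B$ for an open $B\subset G$. Then $z=0$ near $(t,x)$ whenever $x$ is joined to $B$ by a path in $G$ of length less than $\min(t-a,b-t)$.}
\smallskip

\noindent Lengths refer to $\gamma^{-1}\D x^2$. The statement holds for distributions, by mollification in $t$ and elliptic regularity.

Let $2\le k\le k_0$ and suppose that the coefficients of order less than $k$ agree. Put $c(x)=D_q^k(\vec C^{(1)}-\vec C^{(2)})(x,0)$, extended by zero outside $\Omega$. By \eqref{uS}, the $u_S$ with $|S|<k$ are the same for both laws. So \eqref{identity} gives
\begin{equation}\label{orth}
\mathcal B(v_1,\dots,v_k,w):=\int_{Q_T}c[\nabla v_1,\dots,\nabla v_k]\cdot\nabla w\,\D X=0.
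\end{equation}
This holds for all smooth solutions of the linear equation whose lateral values are supported in $[0,T]\times\Gamma$, with $v_j=0$ near $t=0$ and $w=0$ near $t=T$. Suppose that $c\not\equiv0$.

\smallskip
\emph{Step 1: moving the sources.}
There is a path of length less than $T/2$ from a point of $\Gamma$ to a point where $c\ne0$, which lies in $\Omega$ except for its initial point. Enlarge $\Omega$ near that initial point to a smooth domain $\widetilde\Omega$ with $\partial\Omega\cap\widetilde\Omega\Subset\Gamma$, and extend $\gamma$. Prolong the path so that it starts in a ball $B_0\subset\widetilde\Omega\setminus\overline\Omega$ and has length less than $T/2-R$ for some $R>0$. Decrease $R$ so that, around every point near the path, geodesic polar coordinates exist on a ball of radius $3R$ contained in $\widetilde\Omega$.

Let $x_0$ be the first point of the path in $\supp c$. Take an earlier point $x_1$ of the path at distance less than $R$ from $x_0$, and a small ball $B\ni x_1$ disjoint from $\supp c$.

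For $F\in C_0^\infty(\R\times\widetilde\Omega)$ let $v^F$ and $w^F$ be the forward and the backward solution with source $F$ and zero Dirichlet data on $\partial\widetilde\Omega$. Then \eqref{orth} holds for $v_j=v^{F_j}$ and $w=w^{F_0}$ if $\supp F_j\subset(0,\infty)\times B_0$ for $j\ge1$ and $\supp F_0\subset(-\infty,T)\times B_0$.

Fix all the sources but one. As a function of the remaining source, $\mathcal B$ is a distribution $z$. Since $v^{L\varphi}=w^{L\varphi}=\varphi$ for test functions $\varphi$, we have $Lz=0$ in $\R\times(\widetilde\Omega\setminus\supp c)$. Apply (UC) to each of the $k+1$ arguments in turn, and then move the origin of time to $T/2$. We find that \eqref{orth} holds whenever
\begin{equation}\label{sources}
\supp F_j\subset(-R,\infty)\times B\quad(j\ge1),\qquad \supp F_0\subset(-\infty,R)\times B.
\end{equation}

\smallskip
\emph{Step 2: concentration on a geodesic.}
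Let $(r,\theta)$ be polar coordinates centred at $y\in B$. For the phase $t-r$, the transport equation has the solutions $\varphi(t-r)\chi(\theta)a_*(x)$ with a fixed $a_*>0$. We take $\varphi\in C_0^\infty(-R,0)$. Choose non-zero real numbers $\mu_1,\dots,\mu_k$ with sum zero, and form the geometric optics solutions $V_j$ with $\Theta=\mu_j(t-r)$. For $V_1$ use arbitrary profiles $\varphi,\chi$, and for the others use profiles equal to $1$ on the supports of these.

Let $\chi_1(r)$ vanish near $r=0$ and equal $1$ outside a small ball contained in $B$. Then $F_j=[L,\chi_1]V_j$ satisfies \eqref{sources}, and $v^{F_j}=\chi_1V_j+O(\lambda^{-\infty})$ for $t\le R$. Note that $r<2R$ on the support of $V_j$ for these $t$, and that $w^{F_0}=0$ for $t\ge R$. The oscillating factors cancel in \eqref{orth}. Dividing by $\lambda^k$ and letting $\lambda\to\infty$, we get
\[
\int\varphi(t-r)\chi(\theta)\,a_*^k\,c[\nabla r,\dots,\nabla r]\cdot\nabla w^{F_0}\,\D X=0.
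\]
The tensor $c$ is bounded, and continuous off $\partial\Omega$. Almost every radial geodesic $\beta$ meets $\partial\Omega$ for a null set of parameters. Concentrating $\chi$ at the direction of such a $\beta$ gives
\begin{equation}\label{line}
\langle z,F_0\rangle:=\int_\R\int_0^{2R}\varphi(t-s)\,\vec V(s)\cdot\nabla w^{F_0}(t,\beta(s))\,\D s\,\D t=0
\end{equation}
for $F_0$ as in \eqref{sources}. Here $\vec V(s)$ is a positive multiple of $c[\nabla r,\dots,\nabla r]$ at $\beta(s)$.

\smallskip
\emph{Step 3: a source on a line must radiate.}
The integral in \eqref{line} defines a distribution $z$ on $\R\times\widetilde\Omega$ with $Lz=-\nabla\cdot\vec J$, where $\vec J$ is the measure $\varphi(t-s)\vec V(s)\,\D s\,\D t$ on $\R\times\beta$. It vanishes in $(-\infty,R)\times B$. Apply (UC) along the other radial geodesics. It follows that in $\{t<0,\ r<R\}$ the support of $z$ lies in $\R\times\beta$.

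There $z$ is locally a finite sum of transversal derivatives of the delta function of $\R\times\beta$, with distributional coefficients. Suppose that $z\neq0$ and that its transversal order is $l\ge0$. The principal symbol of $L$ is definite on the conormal space of $\R\times\beta$, so $Lz$ has transversal order exactly $l+2$. But $\nabla\cdot\vec J$ has transversal order at most one. Hence $z=0$ and $\nabla\cdot\vec J=0$ in $\{t<0,\ r<R\}$. Letting $t\to0$, we obtain
\[
\int_0^R\varphi(-s)\,\vec V(s)\cdot\nabla\psi(\beta(s))\,\D s=0,\qquad\psi\in C_0^\infty(\{r<R\}).
\]
As $\varphi$ and $\psi$ are arbitrary, $\vec V=0$ almost everywhere on $(0,R)$.

Thus $c[\nabla r,\dots,\nabla r]=0$ in $\Omega\cap\{0<r<R\}$. Fix $x\in\Omega$ near $x_0$ and vary the centre $y$ near $x_1$. Then $\nabla r(x)$ runs over an open set of directions, so the homogeneous polynomial $c(x)[\xi,\dots,\xi]$ vanishes. By symmetry $c(x)=0$. This contradicts $x_0\in\supp c$, and Theorem \ref{taylor} follows by induction on $k$. \qed

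\section{Proof for Theorem \ref{main}}

Put $d=n+1$ and $\Sigma=\R\times\partial\Omega$, and let $e_0$ be the unit vector in the $t$ direction. Fix $f\in\mathcal O$ and mark the objects of Section 2 which belong to $\vec C^{(i)}$ with the index $i$. We extend the $B_k^{(i)}$ smoothly to $\R^d$, so that $A^{(i)}$ has positive definite symmetric part and is the identity outside a compact set. The causal notation and the earliest arrival time $\Psi_i$ at $\Sigma$ are explained in Appendix B. Causal sets without an index refer to $g_1$. Define
\[
z=u^{(1)}-u^{(2)},\qquad E_k=B_k^{(1)}-B_k^{(2)},\qquad F_k=D_q^k(\vec C^{(1)}-\vec C^{(2)})(x,\nabla u^{(2)}).
\]
By Taylor's formula and the chain rule, there are smooth tensors $\mathcal Q$, $\mathcal Q_k$ on $\overline{Q_T}$ with
\begin{gather}
L^{(1)}z=\nabla\cdot\big(F_0+\mathcal Q[\nabla z,\nabla z]\big),\label{zeq}\\
E_k=F_k+\mathcal Q_k[\nabla z],\qquad \partial_tF_k=F_{k+1}[\nabla\partial_tu^{(2)}].\label{chain}
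\end{gather}

If $f=0$ for $t\le\eta$, where $\eta>0$, then by Appendix A
\begin{equation}\label{front}
u^{(i)}=0\quad\text{for }t\le\eta+\dist_{\gamma_i}(x,\partial\Omega).
\end{equation}
Every point with $t\ge\eta+\dist_{\gamma_1}(x,\partial\Omega)$ lies in $J^+(\Sigma\cap\{t=\eta\})$. To see this, follow a shortest path from $\partial\Omega$ to $x$ along the edge of the region \eqref{front}, and then a vertical line. So Lemma \ref{geom}(c) applies at such points.

\subsection{The set $\mathcal R$ and the converse implication}\label{easy}
Since $T>2T^*(\partial\Omega)$, we have $\{T/2\}\times\overline\Omega\subset\mathcal P^0$. Thus $\overline\Omega\times\{0\}\subset\mathcal R$.

Let $p=(t_0,x_0)\in\mathcal P^f$. We show that $\mathcal R$ is a neighbourhood of $(x_0,\nabla u^{(1)}(p))$. If $t_0\le\dist_{\gamma_1}(x_0,\partial\Omega)$, the gradient is zero, and we replace $f$ by $0$ and $t_0$ by $T/2$. So we may assume that Lemma \ref{geom}(c) applies at $p$. Geometric optics solutions along the rays of that lemma have gradients $\I\lambda e^{\I\lambda\phi}(a\nabla\phi+O(\lambda^{-1}))$ at $p$, with $a\neq0$ and with $\nabla\phi(p)$ in an open set of directions. Hence there are real $f_1,\dots,f_n\in\mathcal F$ for which the $\nabla u_{\{j\}}(p)$ form a basis.

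Now apply the inverse function theorem to $(x,\epsilon)\mapsto(x,\nabla u^{f+\sum\epsilon_jf_j}(t_0,x))$. The condition $(t_0,x)\in\mathcal P^{f+\sum\epsilon_jf_j}$ holds for $(x,\epsilon)$ near $(x_0,0)$, because a timelike curve joins $p$ to $\partial Q_T$. So $\mathcal R$ is open, and $\delta_0$ exists by compactness.

Suppose that $\vec C^{(1)}=\vec C^{(2)}$ on the open set $\mathcal R$. Then in $\mathcal P^f$ the term $F_0$ is itself a quadratic form in $\nabla z$ with smooth coefficients. So \eqref{zeq} takes the form $L^{(1)}z=\vec V\cdot\nabla z$ there, with $\vec V$ smooth. By finite speed of propagation $z=0$ in $\mathcal P^f$, which is a neighbourhood of $\partial Q_T$ in $\overline{Q_T}$. Hence the DN maps agree at $f$.

The same equation proves Remark \ref{rem}(iii). If $T<2T^*(\Gamma)$, choose a ball $B\Subset\Omega$ with $\dist_\gamma(B,\Gamma)>T/2$ and change the non-linear terms only for $x\in B$. For data on $\Gamma$, the term $F_0$ is supported in $\{t\ge\dist_\gamma(B,\Gamma)\}\times\overline B$. For small data the speeds of $L^{(1)}$ are close to $\sqrt\gamma$, so $z$ vanishes near $[0,T]\times\Gamma$.

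\subsection{Reduction of the uniqueness to a local estimate}
From now on the DN maps agree on $\mathcal O$. Let $Z\subset\overline{Q_T}$ be the union of the supports of $z,F_0,\dots,F_d$. By \eqref{chain} it contains the supports of $E_1,\dots,E_d$ in $\overline{Q_T}$. It suffices to show that $Z$ does not meet $\mathcal P^f=\{\Psi_1<T\}$. By Theorem \ref{taylor} and \eqref{front},
\[
Z\subset\{t\ge\eta+\dist_\gamma(x,\partial\Omega)\}.
\]

Suppose that $T_0:=\min_Z\Psi_1<T$, and let the minimum be attained at $p_*$. Since $\Psi_1$ is strictly increasing in $t$, the functions $z$, $F_k$, $E_k$ ($k\le d$) vanish to infinite order on $\{\Psi_1\le T_0\}$. Let $Y\in\Sigma$, $\alpha$, $Y_1$ and $\psi$ be given by Lemma \ref{geom} for the point $p_*$, with $Y_1\in\{t<T\}$. Put
\[
\mathcal P_\sigma=I^-(Y_1+\sigma e_0)\cap\overline{Q_T}=\{\psi<\sigma\},\qquad K=Z\cap J^-(Y_1).
\]
By that lemma, $Z\cap\mathcal P_0=\emptyset$, $p_*\in K\subset\alpha$, and $\Psi_1=T_0$ on $K$. Moreover $(\psi,x)$ are smooth coordinates near $K$. The sets $Z\cap\mathcal P_\sigma$ lie in any given neighbourhood of $K$ when $\sigma>0$ is small.

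The constants implied by $\lesssim$ below may depend on the two laws, on $f$ and on $N$. They never depend on the small number $\sigma>0$ or on the point at which an estimate is made. We write $\|\cdot\|_\sigma$ for the norm of $H^N(\mathcal P_\sigma)$.

\begin{proposition}\label{key}
There is an integer $N$, depending only on $n$, with the following property. Each $p_0\in K$ has a neighbourhood $U_0$ such that, for all small $\sigma>0$,
\[
\|E_d\|_{H^N(U_0\cap\mathcal P_\sigma)}\lesssim\sum_{k=1}^{d-1}\|E_k\|_\sigma.
\]
\end{proposition}

We first deduce the theorem. Let $F$ be smooth and supported in $Z$. Within $\mathcal P_\sigma$, its support lies near $K$ and in the layer $0\le\psi<\sigma$. Integration along vertical lines gives
\begin{equation}\label{poincare}
\|F\|_\sigma\lesssim\sigma\|\partial_tF\|_\sigma.
\end{equation}
A partition of unity and a higher order reflection across $\psi=\sigma$ give an extension $\widetilde F$ of $F|_{\mathcal P_\sigma}$, vanishing near $t=0$, with
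\begin{equation}\label{extension}
\|\widetilde F\|_{H^N(Q_T)}\lesssim\|F\|_\sigma.
\end{equation}

Extend $\partial_t(F_0+\mathcal Q[\nabla z,\nabla z])$ in this way and integrate the extension from $t=0$. The result equals $F_0+\mathcal Q[\nabla z,\nabla z]$ in $\mathcal P_\sigma$. Finite speed of propagation, \eqref{zeq} and the energy estimate \eqref{energy} now give
\[
\|\nabla z\|_\sigma\lesssim\|\partial_tF_0\|_\sigma+\|\partial_t(\mathcal Q[\nabla z,\nabla z])\|_\sigma
\lesssim\|F_1\|_\sigma+\|\nabla z\|_{C^{N+1}(\mathcal P_\sigma)}\|\nabla z\|_\sigma.
\]
The $C^{N+1}$ norm is $O(\sigma)$, because $z$ is smooth and vanishes in $\mathcal P_0$. Hence $\|\nabla z\|_\sigma\lesssim\|F_1\|_\sigma$.

Cover $K$ by finitely many of the sets $U_0$. Proposition \ref{key}, \eqref{chain} and \eqref{poincare} yield
\[
\|F_d\|_\sigma\lesssim\sum_{k=1}^{d-1}\|F_k\|_\sigma\lesssim\sigma\|F_d\|_\sigma.
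\]
For small $\sigma$ this forces $F_d=0$ in $\mathcal P_\sigma$. Then $F_0,\dots,F_{d-1}$ and $\nabla z$ vanish there. So does $z$, since \eqref{zeq} reduces to $\partial_t^2z=0$. But $\mathcal P_\sigma$ is a neighbourhood of $p_*\in Z$ in $\overline{Q_T}$, which is a contradiction. It remains to prove Proposition \ref{key}.

\subsection{Interaction of $n+1$ waves}
We first define the coefficient which the interaction will measure. Let $\mathcal S$ be the family of $S\subset\{1,\dots,d\}$ with $2\le|S|\le d-1$. For covectors $\zeta_j=(\tau_j,\xi_j)$, $0\le j\le d$, put $\zeta_S=\sum_{j\in S}\zeta_j$. Set $c_{\{j\}}=1$ and, summing over partitions as in \eqref{uS},
\begin{equation}\label{tree}
\mathsf G_S=\sum B_l[c_{S_1}\xi_{S_1},\dots,c_{S_l}\xi_{S_l}],\qquad
c_S=-\frac{\xi_S\cdot\mathsf G_S}{h(\zeta_S)}\quad(S\in\mathcal S).
\end{equation}
The coefficient is $I(X;\zeta)=\xi_0\cdot\mathsf G_{\{1,\dots,d\}}$. It is homogeneous of degree $d+1$ in $\zeta$, and becomes a polynomial when multiplied by $\Pi(X;\zeta)=\prod_{S\in\mathcal S}h(\zeta_S)$.

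For $\omega=(\omega_0,\dots,\omega_d)\in(\R^d)^{d+1}$, let $\Delta_j$ be $(-1)^j$ times the determinant of the covectors other than $\omega_j$. The covectors $\zeta_j(\omega)=\Delta_j\omega_j$ have sum zero, and each is multilinear in $\omega$. Therefore
\[
\mathcal I(X;\omega)=(\Pi I)(X;\zeta(\omega))
\]
is a polynomial, homogeneous of degree $m=d+1+2|\mathcal S|$ in each $\omega_j$.

The matrix $\mathsf e=\operatorname{diag}(1,(A^s)^{-1/2})$ maps the standard cone $\mathcal C=\{\tau^2=|\xi|^2\}$ onto $\{h=0\}$. Let $\Pol_m$ be the space of restrictions to $\mathcal C$ of homogeneous polynomials of degree $m$. We regard
\[
\widehat{\mathcal I}(X)=\mathcal I(X;\mathsf e\,\cdot\,,\dots,\mathsf e\,\cdot\,)
\]
as a smooth function of $X$ with values in the finite dimensional space $\Pol_m^{\otimes(d+1)}$. We fix $N>2m+2+d/2$.

Call a tuple $\omega$ of null covectors \emph{non-resonant} if all $\Delta_j$ and $\Pi(\zeta(\omega))$ are non-zero. Such tuples are dense. Indeed, no open piece of the cone lies in a hyperplane, so we may assume that all $\Delta_j\neq0$. Then $\zeta_S=-\Delta_0\pi_S\omega_0$, where $\pi_S$ is the coordinate projection for the basis $\omega_1,\dots,\omega_d$. The quadratic form $h\circ\pi_S$ is degenerate. It is not zero, because the sum of two independent null covectors is not null. So it is not a multiple of $h$, and it vanishes on no open piece of the cone. By applying a Lorentz transformation close to the identity, we can even perturb a tuple to a non-resonant one while keeping $\omega_0$ fixed.

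\medskip
Next we choose the phases. Fix $p_0=(t_0,x_0)\in K$. Let $\beta_0$ be the segment of $\alpha$ from $p_0$ to $Y$; it meets $\Sigma$ only at $Y$. Put $\phi_0=\psi$. By Lemma \ref{geom}(c) there are rays $\beta_1,\dots,\beta_d$ from $\Sigma\cap\{t>0\}$ to $p_0$, with phases $\phi_1,\dots,\phi_d$, such that $(\D\phi_0,\dots,\D\phi_d)$ is non-resonant at $p_0$. If $p_0\in\Sigma$, all these segments reduce to $p_0=Y$, with directions transversal to $\Sigma$. Every $\beta_j$ lies in $\{\Psi_1\le T_0\}$. Hence $L^{(1)}$ and $L^{(2)}$ agree to infinite order along it.

Identify $\nabla\phi_j(p_0)^\perp$ with $\R^{n-1}$, and let $y$ range over a small ball $\mathcal Y$ about $0$ in this space. Near $\beta_j$ define the following functions.
\begin{itemize}
\item $\phi_j^{(1)}(X;y)$ is the $h_1$-phase close to $\phi_j$ which equals $\phi_j+y\cdot(x-x_0)$ on $t=t_0$.
\item $\phi_j^{(2)}(X;y)$ is the $h_2$-phase close to $\phi_j$ which equals $\phi_j^{(1)}(X;y)$ on $\Sigma$.
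\item $b_j^{(i)}(X;y)>0$ solves the transport equation in \eqref{wkb} for $\phi_j^{(i)}$ and $L^{(i)}$, and equals $1$ on $\Sigma$. For $j=0$ we use the transpose of $L^{(i)}$.
\end{itemize}
The phase $\phi_j^{(2)}$ exists near the whole of $\beta_j$. Indeed, for $y=0$ the two Hamilton flows and their linearizations agree over $\beta_j$, so the two Lagrangian manifolds have the same tangent spaces there. The point where a ray of one of these phases meets $\Sigma$ will be called its \emph{foot}. We write $\partial^{\le l}$ for the collection of derivatives of order at most $l$.

\begin{lemma}\label{ode}
Let $X\in\overline{Q_T}$ be close to $p_0$, and let $\beta$ be the ray of $\phi_j$ from $X$ to its foot. Then for every $l$, at the point $(X,0)$,
\[
\big|\partial_{X,y}^{\le l}(\phi_j^{(1)}-\phi_j^{(2)})\big|+\big|\partial_{X,y}^{\le l}(b_j^{(1)}-b_j^{(2)})\big|\le C_l\max_\beta|\partial^{\le l+2}E_1|.
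\]
\end{lemma}

\begin{proof}
Omit $j$. Put $\varphi=\phi^{(1)}-\phi^{(2)}$, $V=2h_1(\D\phi^{(1)},\D\,\cdot)$ and $r=(h_1-h_2)(\D\phi^{(2)})$. The eikonal equations give
\[
h_1(\D\phi^{(1)}+\D\phi^{(2)},\D\varphi)=-r,\qquad V\varphi=h_1(\D\varphi)-r.
\]
Let $J=\partial_{X,y}^{\le l+2}\varphi$. We have $\varphi=0$ on $\Sigma$, and the vector field in the first equation is transversal to $\Sigma$. Hence $|J|\le C_l|\partial^{\le l+2}E_1|$ at the foot. Now differentiate the second equation. Each derivative of $h_1(\D\varphi)$ of order at most $l+2$ is a sum of products of an entry of $J$ with a bounded function. So $|VJ|\le C_l(|J|+|\partial^{\le l+2}E_1|)$, and Gronwall's inequality bounds $J$ along $\beta$.

The difference $b=b^{(1)}-b^{(2)}$ vanishes on $\Sigma$. By the transport equations, $Vb$ is a linear combination of $b$, $\partial^{\le2}\varphi$ and $\partial^{\le1}E_1$ with smooth coefficients. The same argument bounds $\partial_{X,y}^{\le l}b$.
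\end{proof}

In particular, the functions with $i=1$ and $i=2$ have the same Taylor series at $(p_0,0)$. Let $U$ be a small neighbourhood of $p_0$ and $U^\circ=U\cap Q_T$. We shrink $U$ and $\mathcal Y$ whenever necessary. For $X$ near $p_0$, the direction of $\D\phi_j^{(i)}(X;y)$ ranges diffeomorphically over an open set of null directions as $y$ varies. Also $\phi_1^{(i)},\dots,\phi_d^{(i)}$ are coordinates near $p_0$. For $\mathbf y=(y_1,\dots,y_d)\in\mathcal Y^d$ we may therefore define a map $\Phi_{\mathbf y}$, which is $C^1$-close to the identity, by
\[
\phi_j^{(2)}(\Phi_{\mathbf y}(X);y_j)=\phi_j^{(1)}(X;y_j),\qquad 1\le j\le d.
\]
If $p_0\in\Sigma$, this map fixes $\Sigma$ pointwise. So in all cases it and its inverse map $U^\circ$ into $Q_T$. Put
\[
\Phi=\Phi_0,\qquad M=(\D\Phi^t)^{-1},\qquad \kappa=-h_2(\Phi;M\,\D t),\qquad \rho=(\det\D\Phi)^{m+1}\kappa^{-|\mathcal S|}.
\]
Finally, define positive functions $R_j$ on open conic subsets of $\{h_1=0\}$, homogeneous of degree zero, by
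\[
R_j\big(X,\D\phi_j^{(1)}(X;y)\big)=b_j^{(2)}(\Phi(X);y)\big/b_j^{(1)}(X;y).
\]
All these objects are smooth over the whole of $U$.

\begin{lemma}\label{interaction}
Let $\mathcal N=\{X\in U^\circ:\widehat{\mathcal I}_1(X)\ne0\}$.
\begin{enumerate}
\item[(i)] On $U^\circ\setminus\mathcal N$ we have $\widehat{\mathcal I}_2\circ\Phi=0$.
\item[(ii)] On $\mathcal N$ we have $\phi_j^{(2)}(\Phi(X);y)=\phi_j^{(1)}(X;y)$ for $0\le j\le d$ and $y\in\mathcal Y$. Moreover $h_2(\Phi;M\,\cdot)=\kappa h_1$, and for $\omega_j$ in the domain of $R_j$,
\begin{equation}\label{amplitude}
\mathcal I_1(X;\omega)=\rho(X)\,\mathcal I_2(\Phi(X);M\omega)\prod_{j=0}^dR_j(X,\omega_j).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in U^\circ$ and parameters $y_0,\dots,y_d$, which we omit from the notation. Let $s_j=\phi_j^{(1)}(p)$, and define $\mu_j\ne0$ by $\D\phi_0^{(1)}+\sum_{j\ge1}\mu_j\D\phi_j^{(1)}=0$ at $p$. Put
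\[
\Theta_0^{(i)}=\phi_0^{(i)},\qquad \Theta_j^{(i)}=\mu_j(\phi_j^{(i)}-s_j)+\I(\phi_j^{(i)}-s_j)^2\quad(j\geq1),\qquad \Theta^{(i)}=\sum_{j=0}^d\Theta_j^{(i)}.
\]
We use \eqref{identity} with $k=d$ and $f_j=\chi_j\exp(\I\lambda\Theta_j^{(i)})|_\Sigma$. These data do not depend on $i$. The cutoff $\chi_j$ equals $1$ at the foot of the ray of $\phi_j^{(1)}$ through $p$ and has arbitrarily small support. The feet for $j=1,\dots,d$ are distinct. This follows from Lemma \ref{geom}(c) if $p_0\notin\Sigma$, and otherwise from the fact that two short geodesics through $p$ do not meet again. So we may take $\chi_1,\dots,\chi_d$ with disjoint supports.

\smallskip
\emph{Step 1: only the interaction near $p_0$ is seen.}
We claim that $\Psi_2(p_0)=T_0$. Since $\beta_0$ is $g_2$-null, $\Psi_2(p_0)\le T_0$. Suppose that a $g_2$-causal curve in $\overline{Q_T}$ from $p_0$ reached $\Sigma$ before $T_0$. After its last point in $\{\Psi_1\ge T_0\}$ it would run where $g_1=g_2$. That point would then have $\Psi_1<T_0$, which is absurd.

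By Lemma \ref{geom}(a), $\beta_0$ is therefore the only causal curve from $p_0$ to $Y$, for either metric. Consequently, for $j\ge1$ the $g_i$-continuation of $\beta_j$ beyond $p_0$ lies outside $J_i^-(Y)$. Choose a small $\eta_1>0$, and then $\eta_2>0$, so that the part $t_0+\eta_1\le t\le t_0+2\eta_1$ of each continuation lies outside $J_i^-(Y+2\eta_2e_0)$.

If $U$, $\mathcal Y$ and the supports of the $\chi_j$ are small, the same holds for the tubes of rays issuing from $\supp\chi_j$, $j\ge1$. Any two of these tubes meet only in a compact subset of $Q_T\cap\{|t-t_0|<\eta_1\}$ close to $p_0$. Furthermore, $w$ is supported in $\mathcal W=I_i^-(Y+\eta_2e_0)$.

\smallskip
\emph{Step 2: asymptotics.}
We omit $i$ in this step. Cut off the geometric optics solution with data $f_j$ between the times $t_0+\eta_1$ and $t_0+2\eta_1$. By finite speed of propagation, it equals $u_{\{j\}}$ in $\mathcal W$ up to $O(\lambda^{-\infty})$. Its leading amplitude $a_j$ is $b_j$ times the value of $\chi_j$ at the foot of the ray.

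For $S\in\mathcal S$ put $\Theta_S=\sum_{j\in S}\Theta_j$. By non-resonance and continuity, $h(\D\Theta_S)\ne0$ on the intersection of the tubes with $j\in S$. Since
\[
L(e^{\I\lambda\Theta_S}a)=e^{\I\lambda\Theta_S}\big(\lambda^2h(\D\Theta_S)a+O(\lambda)\big),
\]
equation \eqref{uS} can be solved to all orders in $\lambda$ by division. The resulting amplitudes are supported in that intersection, so they vanish near $\Sigma$. By induction on $|S|$, the energy estimates and finite speed of propagation, these expansions equal $u_S$ in $\mathcal W$ up to $O(\lambda^{-\infty})$. Their leading terms are
\[
(\I\lambda)^{|S|-1}e^{\I\lambda\Theta_S}c_S\prod_{j\in S}a_j,
\]
where $c_S$ is given by \eqref{tree} with $\zeta_j=\D\Theta_j$.

The solution $w$ is polynomially bounded in $\lambda$, and equals its geometric optics expansion for $t\ge t_0-2\eta_1$. So the right side of \eqref{identity}, multiplied by $\lambda^{d/2}(\I\lambda)^{-d-1}$, is
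\[
\mathcal J(\lambda)=\lambda^{d/2}\int e^{\I\lambda\Theta}\Big(I(X;\D\Theta_0,\dots,\D\Theta_d)\prod_{j=0}^da_j+O(\lambda^{-1})\Big)\D X+O(\lambda^{-\infty}),
\]
with the integral taken over a small neighbourhood of $p_0$.

Put $p_1=p$ and $p_2=\Phi_{\mathbf y}(p)$. Then $\operatorname{Im}\Theta^{(i)}$ is comparable to $|X-p_i|^2$, and $\D\Theta^{(i)}(p_i)$ is real. Substitute $X=p_i+\lambda^{-1/2}X'$. If $\D\Theta^{(i)}(p_i)\ne0$, the Riemann--Lebesgue lemma gives $\mathcal J(\lambda)\to0$. Otherwise dominated convergence gives
\begin{equation}\label{limit}
e^{-\I\lambda\phi_0^{(i)}(p_i)}\mathcal J(\lambda)\longrightarrow
\mathsf k_i\,I_i\big(p_i;\D\Theta_0^{(i)},\dots,\D\Theta_d^{(i)}\big)\prod_{j=0}^da_j^{(i)}(p_i).
\end{equation}
Here $\mathsf k_i=\int\exp\big(\frac\I2\partial^2\Theta^{(i)}(p_i)X'\cdot X'\big)\D X'$ is a non-zero Gaussian integral.

\smallskip
\emph{Step 3: comparison.}
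By \eqref{identity}, $\mathcal J(\lambda)$ is the same for $i=1,2$. By construction $\D\Theta^{(1)}(p)=0$.

Let $p\in\mathcal N$. For a dense set of $(y_0,\mathbf y)$ the limit \eqref{limit} with $i=1$ is not zero. For these parameters \eqref{limit} must also hold for $i=2$, with a non-zero limit. Thus $\exp\big(\I\lambda(\phi_0^{(1)}(p_1)-\phi_0^{(2)}(p_2))\big)$ converges as $\lambda\to\infty$, so that
\begin{equation}\label{match}
\phi_0^{(2)}(\Phi_{\mathbf y}(p);y_0)=\phi_0^{(1)}(p;y_0),
\end{equation}
and the two limits are equal. Also $a_j^{(2)}(p_2)\ne0$, however small the support of $\chi_j$ is. So the rays through $p_1$ and $p_2$ have the same feet, and $a_j^{(i)}(p_i)=b_j^{(i)}(p_i)$.

By continuity \eqref{match} holds for all $(y_0,\mathbf y)$. As $y_0$ varies, the covectors $\D\phi_0^{(2)}(X;y_0)$ span $\R^d$, so the map $X\mapsto\phi_0^{(2)}(X;\cdot)$ is locally injective. Hence $\Phi_{\mathbf y}(p)$ does not depend on $\mathbf y$, and it equals $\Phi(p)$. This proves the first assertion of (ii).

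Since $\mathcal N$ is open, we may differentiate that assertion in $X$. We find that $M$ maps an open piece of the $h_1$-cone into the $h_2$-cone. So $h_2(\Phi;M\,\cdot)$ is a multiple of $h_1$, and evaluation at $\D t$ shows that the factor is $\kappa$. Also $\Theta^{(1)}=\Theta^{(2)}\circ\Phi$ near $p$, whence $\mathsf k_2=\mathsf k_1\det\D\Phi(p)$. By homogeneity, the equality of the limits reads
\[
I_1(p;\zeta)=\det\D\Phi(p)\;I_2(\Phi(p);M\zeta)\prod_jR_j(p,\omega_j),\qquad\zeta=\zeta(\omega),\quad\omega_j=\D\phi_j^{(1)}(p).
\]
Now $\Pi_2(\Phi(p);M\zeta)=\kappa^{|\mathcal S|}\Pi_1(p;\zeta)$ and $\zeta(M\omega)=(\det M)M\zeta(\omega)$. This gives \eqref{amplitude} for a dense set of $\omega$, and so for all of them.

For (i), suppose that $\widehat{\mathcal I}_2(p')\neq0$ at $p'=\Phi(p)$. Repeat the argument at $p'$ with the two laws interchanged. It shows that $\Phi_{\mathbf y}^{-1}(p')=p$ for all $\mathbf y$, and that the limit \eqref{limit} at $p$ is non-zero for some parameters. Thus $p\in\mathcal N$.
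\end{proof}

\subsection{Proof of Proposition \ref{key}}
The map $\Phi$ and the factors $R_j$ are built from integrals of derivatives of $E_1$ along rays, so a direct estimate of them loses derivatives. We use such an estimate only at a fixed low order. The high derivatives will be controlled by local identities on $\mathcal N$.

Use the coordinates $(\psi,x)$ near $p_0$, flattening $\partial\Omega$ if $x_0\in\partial\Omega$. Let $O\subset\Omega$ be an open coordinate cube of small side $r$ whose closure is a neighbourhood of $x_0$ in $\overline\Omega$. For $0<\sigma<r/2$ consider the cube
\[
D_\sigma=\{\sigma-r<\psi<\sigma,\ x\in O\}\subset U^\circ\cap\mathcal P_\sigma.
\]
It suffices to estimate $E_d$ in $H^N(D_\sigma)$. Put
\[
\delta=\|E_1\|_{C^{2m+2}(\mathcal P_\sigma)},\qquad \mathcal E(X)=|\partial^{\le N}E_1(X)|+\delta.
\]
By \eqref{extension}, the choice of $N$ and Sobolev's inequality,
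\begin{equation}\label{Enorm}
\|\mathcal E\|_{L^2(D_\sigma)}\lesssim\|E_1\|_\sigma.
\end{equation}

For $X\in D_\sigma$, all the rays in Lemma \ref{ode} lie in $\mathcal P_\sigma$. For $j\ge1$ they lie in the past of $X$, and for $j=0$ the function $\psi$ is constant on them. The lemma therefore gives, on $D_\sigma$,
\begin{equation}\label{low}
|\partial^{\le2}(\Phi-\id)|\lesssim\delta,\qquad
\big|\partial_\omega^{\le2m}(R_j-1)\big|\lesssim\delta\quad\text{at }\omega=\D\phi_j(X).
\end{equation}
The $\omega$-derivatives are taken along the cone. The second bound is available only at this one direction, since the other outgoing rays may leave $\mathcal P_\sigma$.

\smallskip
\emph{Step 1: the map $\Phi$.}
We claim that
\begin{equation}\label{Phi}
|\partial^{\le N+1}(\Phi-\id)|\lesssim\mathcal E\quad\text{on }\mathcal N\cap D_\sigma.
\end{equation}
On $\mathcal N$ we have $\Phi^*g_2=e^{2\varpi}g_1$, where $e^{-2\varpi}=\kappa$. Let $\Gamma_i$ and $\mathrm{Sch}_i$ be the Christoffel symbols and the Schouten tensor of $g_i$. As $d\ge3$, the classical formulas for a conformal change \cite[Section 1.J]{Besse} give
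\begin{align*}
\partial_a\partial_b\Phi^c&=\big(\Gamma_{1,ab}^e+\delta_a^e\varpi_b+\delta_b^e\varpi_a-g_{1,ab}\,g_1^{el}\varpi_l\big)\partial_e\Phi^c-\Gamma_{2,el}^c(\Phi)\,\partial_a\Phi^e\partial_b\Phi^l,\\
\operatorname{Hess}_{g_1}\varpi&=\mathrm{Sch}_1-\Phi^*\mathrm{Sch}_2+\D\varpi\otimes\D\varpi-\tfrac12h_1(\D\varpi)\,g_1.
\end{align*}
Put $W=(\Phi-\id,\ \D(\Phi-\id),\ \D\varpi)$ and write $A^{(1)}=A^{(2)}+E_1$. The two equations take the form
\[
\partial^2\Phi=\mathcal G_1(X,W,\partial^{\le1}E_1),\qquad\partial^2\varpi=\mathcal G_2(X,W,\partial^{\le2}E_1),
\]
where $\mathcal G_1,\mathcal G_2$ are smooth and vanish at $(X,0,0)$. They express $\partial W$ in terms of $W$ and $\partial^{\le2}E_1$. By induction, $|\partial^{\le l}W|\lesssim|W|+|\partial^{\le l+1}E_1|$ on $\mathcal N$ for $l\le N-1$. By \eqref{low} and the formula for $\kappa$, we have $|W|\lesssim\delta$. Differentiating the first equation up to $N-1$ times proves \eqref{Phi}.

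\smallskip
\emph{Step 2: a transport equation for $R_j$.}
On $\mathcal N$, the operator $v\mapsto\kappa^{-1}\big(L^{(2)}(v\circ\Phi^{-1})\big)\circ\Phi$ has the same principal symbol as $L^{(1)}$, and both annihilate constants. So its difference from $L^{(1)}$ is a vector field, which we view as a linear function $\ell(X,\omega)$ of the covector. The coefficients of $\ell$ are smooth functions of $X$, $\partial^{\le2}(\Phi-\id)$ and $\partial^{\le1}E_1$, and they vanish when the last two do. For $j=0$ we define $\ell$ in the same way from the transposed operators.

Let $\mathcal X$ be the Hamilton vector field of $h_1$. The phases correspond under $\Phi$ by Lemma \ref{interaction}(ii). Comparing the transport equations for $b_j^{(1)}$ and $b_j^{(2)}\circ\Phi$, and using \eqref{Phi}, we get
\begin{equation}\label{transport}
\mathcal XR_j=\ell R_j,\qquad|\partial_X^{\le N-1}\ell|\lesssim\mathcal E\qquad\text{over }\mathcal N\cap D_\sigma.
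\end{equation}
From now on we identify the $h_1$-cone with $\mathcal C$ by means of $\mathsf e_1$. Then $\mathcal X$ is a first order differential operator taking $\Pol_l$-valued functions of $X$ to $\Pol_{l+1}$-valued ones. Its principal symbol at $\zeta$ is multiplication by the linear form $2h_1(\zeta,\mathsf e_1\,\cdot)$.

\smallskip
\emph{Step 3: removing the factors $R_j$.}
Choose fixed open pieces of $\mathcal C$ on which the $R_j(X,\cdot)$ are defined for all $X\in U$, and which contain the directions in \eqref{low}. On their product define
\[
P_j=\widehat{\mathcal I}_1\prod_{l<j}R_l^{-1},\qquad 0\le j\le d+1.
\]
These functions are smooth over $U$, vanish over $U^\circ\setminus\mathcal N$, and satisfy $P_j=R_jP_{j+1}$. By definition, $P_j$ is a polynomial in each $\omega_l$ with $l\ge j$. By \eqref{amplitude}, over $\mathcal N$ it is also a polynomial in each $\omega_l$ with $l<j$. Hence over $U^\circ$ every $P_j$ takes values in $\Pol_m^{\otimes(d+1)}$.

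Fix $j\le d$ and write $R=R_j$. Expand $P_{j+1}$ and $P_j$ in a basis of the factors other than the $j$-th, and let $P$ and $P'=RP$ be corresponding components. They are $\Pol_m$-valued. We claim that
\begin{equation}\label{claim}
|P'-P|+|\mathcal X^N(P'-P)|\lesssim\mathcal E\quad\text{on }D_\sigma.
\end{equation}
Lemma \ref{poly}(a) and \eqref{low} give $|P'-P|\lesssim\delta$. For the second term it suffices to consider $X\in\mathcal N$: the estimate extends to $\overline{\mathcal N}$ by continuity, and off $\overline{\mathcal N}$ its left side is zero.

Over $\mathcal N$, \eqref{transport} gives
\[
\mathcal X^NP'=R\widetilde P,\qquad\text{where }\widetilde P=(\mathcal X+\ell)^NP\in\Pol_{m+N}.
\]
Each term of $\widetilde P-\mathcal X^NP$ contains a derivative of $\ell$ of order at most $N-1$, and its other factors are bounded. So $|\widetilde P-\mathcal X^NP|\lesssim\mathcal E$. It remains to bound $H=(R-1)\widetilde P$, which belongs to $\Pol_{m+N}$ because it equals $\mathcal X^NP'-\widetilde P$.

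Since $X\in\mathcal N$, some component of $P_{j+1}(X)$ is not zero. Normalize it to obtain $P_*\in\Pol_m$ with $|P_*|=1$ and $H_*:=(R-1)P_*\in\Pol_m$. Lemma \ref{poly}(a) and \eqref{low} give $|H_*|\lesssim\delta$. The identity $P_*H=H_*\widetilde P$ holds on an open piece of the cone, and hence on all of it. By Lemma \ref{poly}(b),
\[
|H|\lesssim|P_*H|=|H_*\widetilde P|\lesssim\delta.
\]
This proves \eqref{claim}. Observe that only $2m$ derivatives of $R$ were used, whatever $N$ is, and that no lower bound on $\widehat{\mathcal I}_1$ was needed.

We now apply Lemma \ref{smith} to $P'-P$ on the whole cube $D_\sigma$, and sum over the components and over $j$. With \eqref{Enorm} this gives
\begin{equation}\label{first}
\|\widehat{\mathcal I}_1-P_{d+1}\|_{H^N(D_\sigma)}\lesssim\|E_1\|_\sigma.
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
We next show that
\begin{equation}\label{second}
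|\partial^{\le N}(P_{d+1}-\widehat{\mathcal I}_2)|\lesssim\mathcal E\quad\text{on }D_\sigma.
\end{equation}
On $\mathcal N$ we have $P_{d+1}=\rho\,\mathcal I_2(\Phi;M\mathsf e_1\,\cdot)$. This is a smooth function of $X$, $\partial^{\le1}(\Phi-\id)$ and $E_1$, which equals $\widehat{\mathcal I}_2(X)$ when the last two vanish. So \eqref{second} follows there from \eqref{Phi}, and it extends to $\overline{\mathcal N}$ by continuity. If $X\notin\overline{\mathcal N}$, then $P_{d+1}=0$ near $X$, and $\widehat{\mathcal I}_2=0$ near $\Phi(X)$ by Lemma \ref{interaction}(i). Hence $|\partial^{\le N}\widehat{\mathcal I}_2(X)|\lesssim|\Phi(X)-X|\lesssim\delta$. This proves \eqref{second}.

By \eqref{tree}, there are smooth maps $\mathsf M$ and $\mathsf I$, independent of $i$, such that
\[
\widehat{\mathcal I}_i=\mathsf M(B_1^{(i)})B_d^{(i)}+\mathsf I(B_1^{(i)},\dots,B_{d-1}^{(i)}).
\]
At a tuple of null covectors $\omega_j$ with spatial parts $\omega_j'$, the first term has the value
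\[
\Pi(\zeta(\omega))\,\Delta_0\cdots\Delta_d\;\omega_0'\cdot B_d[\omega_1',\dots,\omega_d'].
\]
Non-resonant tuples are dense, so the linear map $\mathsf M(B_1)$ is injective and has a smooth left inverse. Thus $E_d$ is a linear combination of $\widehat{\mathcal I}_1-\widehat{\mathcal I}_2$ and $E_1,\dots,E_{d-1}$ with smooth coefficients. Together with \eqref{Enorm}, \eqref{first} and \eqref{second}, this proves Proposition \ref{key}, and with it Theorem \ref{main}. \qed

\appendix

\section{}

We recall here the standard facts on the direct problem. Let $L$ be as in Section 2. The antisymmetric part of $A$ contributes only first order terms. For smooth sources and Dirichlet data which are flat at $t=0$, the linear IBVP has a unique smooth solution, with energy estimates of every order. Propagation has finite speed: if a relatively open set $\mathcal W\subset\overline{Q_T}$ contains all past directed causal curves in $\overline{Q_T}$ issuing from its points, then the solution in $\mathcal W$ depends only on the data in $\mathcal W$. First order terms may be added to $L$ in these statements.

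We also need the following estimate. If $Lv=\nabla\cdot F$, $v=0$ on $\partial Q_T$, and $v,F$ vanish near $t=0$, then for $N\ge1$
\begin{equation}\label{energy}
\|v\|_{H^{N+1}(Q_T)}\lesssim\|\partial_tF\|_{H^N(Q_T)}.
\end{equation}
Indeed, the right side bounds both $\|\partial_t^NLv\|_{L^2}$ and $\|Lv\|_{H^{N-1}}$, and $[L,\partial_t^N]$ has order $N+1$. Apply the basic energy inequality to $\partial_t^Nv$. Then recover the remaining derivatives successively from the elliptic estimates for the Dirichlet problem. This gives
\[
\|v\|_{H^{N+1}(Q_t)}^2\lesssim\|\partial_tF\|_{H^N(Q_T)}^2+\int_0^t\|v\|_{H^{N+1}(Q_s)}^2\,\D s,
\]
and Gronwall's inequality yields \eqref{energy}.

The difference $z$ of two smooth solutions of \eqref{ibvp} satisfies an equation $Lz=\vec V\cdot\nabla z$ with $\vec V$ smooth, where $L$ is the linearization at one of them. This gives uniqueness. Comparison with the zero solution shows that the front of $u^f$ travels with speed at most $\sqrt\gamma$, which is \eqref{front}.

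That the admissible data form an open set, on which $u^f$ depends smoothly on $f$, belongs to the local theory of quasilinear equations; see \cite{DH} for the energy method. It can be read off from the Nash--Moser theorem \cite{Hamilton}. On functions flat at $t=0$, the map $u\mapsto(\partial_t^2u-\nabla\cdot\vec C(x,\nabla u),\,u|_{\partial Q_T})$ is smooth and tame. Wherever $A^s>0$, its derivative $v\mapsto(Lv,v|_{\partial Q_T})$ has a tame inverse, by the energy estimates and Moser's inequalities.

\section{}

This appendix supplies the rays used in Section 4. Let $g=-\D t^2+(A^s)^{-1}\D x\cdot\D x$ on $\R^d$, where $A^s>0$ is the identity outside a compact set. This metric is globally hyperbolic, and vertical lines are timelike. We write $J^\pm$ and $I^\pm$ for the causal and the chronological future and past, and parametrize causal curves by $t$.

We use the following facts \cite[Chapters 10 and 14]{ONeill}. The causal relation is closed and the chronological relation is open. The ends of a causal curve can be joined by a timelike curve, unless the curve is a null geodesic with no point conjugate to its initial point before its end.

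For $X\in\R\times\overline\Omega$ let $\Psi(X)$ be the least value of $t$ on $J^+(X)\cap\Sigma$. By these facts $\Psi$ is continuous, and strictly increasing in $t$.

\begin{lemma}\label{geom}
Let $p\in\R\times\overline\Omega$ and $T_0=\Psi(p)$, and let $Y=(T_0,x_Y)\in J^+(p)\cap\Sigma$. Let $\alpha$ be the null geodesic through $Y$ which is orthogonal to $\{T_0\}\times\partial\Omega$ and leaves $\Omega$ there. Put $Y_1=\alpha(T_0+\epsilon)$ with $\epsilon>0$ small.
\begin{enumerate}
\item[(a)] Every $X\in J^-(Y_1)\cap(\R\times\overline\Omega)$ satisfies $\Psi(X)\le T_0$. If equality holds, as it does for $X=p$, then the only causal curve from $X$ to $Y_1$ is a segment of $\alpha$.
\item[(b)] Let $\psi(X')=\min\{\sigma:X'\in J^-(Y_1+\sigma e_0)\}$, so that $I^-(Y_1+\sigma e_0)=\{\psi<\sigma\}$. If equality holds in {\rm(a)}, then near the segment of $\alpha$ from $X$ to $Y$ the function $\psi$ is a smooth phase with $\partial_t\psi>0$, and that segment is one of its rays.
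\item[(c)] Suppose that $J^-(p)$ meets $\Sigma\cap\{t>0\}$. Then there is a non-empty open set of null directions at $p$ whose geodesics, followed backward, first meet $\Sigma$ transversally and at a positive time. Any two of these segments meet only at $p$. Each of them is a ray of a phase defined in a neighbourhood of it.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D$ be the section of $J^-(Y_1)$ at time $T_0$. After a dilation by $1/\epsilon$, it converges smoothly to a solid ellipsoid as $\epsilon\to0$. By the Gauss lemma, $\partial D$ is tangent to $\partial\Omega$ at $x_Y$ from outside. Hence $D\cap\overline\Omega=\{x_Y\}$ for small $\epsilon$. The later sections lie in the interior of $D$, so $t\le T_0$ at $X$.

At time $T_0$, a causal curve from $X$ to $Y_1$ is either at $Y$ or outside $\overline\Omega$. In the second case it has met $\Sigma$ earlier. So $\Psi(X)\le T_0$, and if equality holds, every such curve passes through $Y$. Since $Y\notin I^-(Y_1)$, none of these curves is timelike. Each is therefore a null geodesic through $Y$ and $Y_1$, that is, a segment of $\alpha$.

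(b) Applying (a) with $2\epsilon$ shows that no two points of $\alpha$ between $X$ and $Y_1$, ends included, are conjugate. Consider the past directed null geodesics from $Y_1+\sigma e_0$, with $\sigma$ small and direction close to that of $\alpha$. Along $\alpha$, the variations of the direction and of the parameter span $\dot\alpha^\perp$. The variation of $\sigma$ is transversal to $\dot\alpha^\perp$, because in an affine parametrization its scalar product with $\dot\alpha$ is a non-zero constant. So these geodesics foliate a neighbourhood of the segment from $X$ to $Y$, and $\sigma$ is a phase there by the Gauss lemma.

The function $\psi$ is continuous and increasing in $t$, and $X'$ is joined to $Y_1+\psi(X')e_0$ by a null geodesic. By the uniqueness in (a), this geodesic is close to $\alpha$ when $X'$ is close to the segment. Hence $\psi=\sigma$ there. Finally $\partial_t\psi\ne0$, because $\D\psi$ is null and non-zero.

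(c) Apply the above, with time reversed, to a latest point of $J^-(p)\cap\Sigma$. We obtain a null geodesic without conjugate pairs from a point outside $\R\times\overline\Omega$ to $p$. It meets $\Sigma$ once, transversally and at a positive time. The nearby null geodesics through $p$ have the same properties. They meet each other only at $p$, since $\exp_p$ is non-singular and injective on the given segment, and hence injective near it. The foliation in (b), started from the vertical line through the initial point, gives each of them a phase.
\end{proof}

\section{}

We prove here the two lemmas on polynomials. Since $d\ge3$, the form $\tau^2-\xi\cdot\xi$ is irreducible over $\mathbb C$, and it divides every polynomial which vanishes on $\mathcal C$. Therefore the complexification of $\bigoplus_l\Pol_l$ has no zero divisors. We fix a norm $|\cdot|$ on each $\Pol_l$.

\begin{lemma}\label{poly}
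{\rm(a)} For $P\in\Pol_m$ we have $|P|\lesssim|\partial_\omega^{\le2m}P(\omega)|$, uniformly for $\omega$ in a compact subset of $\mathcal C\setminus\{0\}$. The derivatives are taken along $\mathcal C$.

{\rm(b)} For $P\in\Pol_m$ and $H\in\Pol_l$ we have $|P|\,|H|\le C_{m,l}|PH|$.
\end{lemma}

\begin{proof}
After a rotation and a dilation, $\omega$ is the point $v=0$ of the parametrization $(1+|v|^2,1-|v|^2,2v)$, $v\in\R^{n-1}$. In it $P$ is a polynomial of degree at most $2m$ in $v$, and this polynomial determines $P$. This gives (a). For (b), the continuous function $|PH|$ has no zero on the product of the unit spheres.
\end{proof}

We use the following theorem of Smith \cite{Smith}. Let $\mathbb A$ be a homogeneous system of order $N$ with constant coefficients, whose symbol $\mathbb A(\zeta)$ is injective for every \emph{complex} $\zeta\ne0$. Then on a cube $D$, with no boundary condition,
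\begin{equation}\label{korn}
\|\partial^Nv\|_{L^2(D)}\le C_0\|\mathbb Av\|_{L^2(D)}+C_D\|v\|_{L^2(D)},\qquad v\in H^N(D).
\end{equation}
By translation and scaling, $C_0$ is the same for all coordinate cubes, and $C_D$ depends only on the side.

\begin{lemma}\label{smith}
If the side $r$ of $D_\sigma$ is small and fixed, then for $0<\sigma<r/2$ and $P\in H^N(D_\sigma;\Pol_m)$,
\[
\|P\|_{H^N(D_\sigma)}\lesssim\|\mathcal X^NP\|_{L^2(D_\sigma)}+\|P\|_{L^2(D_\sigma)}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb A$ be the principal part of $\mathcal X^N$ with its coefficients frozen at $p_0$. For complex $\zeta\ne0$, its symbol is multiplication by the $N$-th power of a non-zero linear form. This is injective because there are no zero divisors, so \eqref{korn} applies. On $D_\sigma$ the coefficients of order $N$ of $\mathcal X^N-\mathbb A$ are $O(r)$, and for small $r$ these terms are absorbed in the left side. The lower order terms are absorbed by interpolation.
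\end{proof}

\end{document}
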